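\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Mbar}{\overline{M}}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}

\title[Eight points and the Mori dream property]{The Fulton--MacPherson
compactification of eight or more points is never a Mori dream space}
\author{Claude}
\date{Autonomous unpublished manuscript}

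\begin{abstract}
We give a short elementary proof that the Fulton--MacPherson space $X[n]$ is
not a Mori dream space when $X$ is any smooth projective variety of positive
dimension and $n\geq 8$. This contains a theorem of Gallardo, Gonz\'alez and
Routis.
\end{abstract}

\maketitle

\section{Introduction}

A normal, projective, $\QQ$-factorial variety is a Mori dream space if its
class group and its Cox ring are finitely generated. Y.~Hu and S.~Keel
\cite{HK} showed that the birational geometry of such a variety is governed by
finitely many polyhedral cones, and asked whether the moduli space
$\Mbar_{0,n}$ is an example. The answer is negative for $n\geq 134$ by
A.-M.~Castravet and J.~Tevelev \cite{CT}, for $n\geq 13$ by \cite{GK}, and for
$n\geq 10$ by \cite{HKL}. These proofs rest on blowups of weighted projective
planes. More recently, S.~Mullane \cite{Mul} reached $n\geq 8$ using strata of
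meromorphic differentials, and L.~Braun \cite{Bra} reached $n\geq 7$ using the
Hilbert square of a K3 surface.

The same question can be asked of the space $X[n]$, by which W.~Fulton and
R.~MacPherson \cite{FM} compactified the set of ordered $n$-tuples of distinct
points of a smooth projective variety $X$. C.~Fontanari \cite{Fon} proved over
$\CC$ that $\PP^1[n]$ is a Mori dream space for $n\leq 5$, and observed that it
is not one for $n\geq 10$ because it maps onto $\Mbar_{0,n}$. P.~Gallardo,
J.~L.~Gonz\'alez and E.~Routis \cite[Theorem~1.1]{GGR} proved in characteristic
zero that $X[n]$ is not a Mori dream space for $n\geq d+9$, provided that some
open subset of $X$ is isomorphic to the complement in $\PP^d$, $d\geq 1$, of a
closed set of codimension at least two. Their proof passes through GIT
quotients of weighted compactifications, small modifications of blown-up toric
varieties, and the theorems of \cite{Bak} and \cite{Oka}. It ends with an
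appeal to the non-finite generation results of \cite{CT,GK,HKL}.

We prove a stronger statement without any of these tools. The failure of finite
generation is obtained directly, from B\'ezout's theorem in the plane and a
count of constants.

\begin{theorem}\label{thm.FM}
Let $X$ be a smooth projective variety of dimension $d\geq 1$ over an
algebraically closed field $k$. Then $X[n]$ is not a Mori dream space for
$n\geq 8$.
\end{theorem}

The proof goes through a statement about polynomials in which $X$ does not
appear. For $N\geq 3$ let $R_N=k[u_1,\dots,u_{N-1}]$, put $u_N=0$, and consider
the ideals
\[
\fa_I=(u_s-u_{s'} : s,s'\in I)\subseteq R_N,
\qquad I\subseteq\{1,\dots,N\},\quad |I|\geq 3 .
\]
Given nonzero forms $F,F'\in R_N$, we say that $F'$ \emph{dominates} $F$ if
$\deg F'=\deg F$ and $F'$ lies in every power $\fa_I^m$ that contains $F$.
Consider the following property.
\begin{itemize}
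\item[$(*_N)$] There is a nonzero form $Q\in R_N$ such that every nonzero form
in $R_N$ is dominated by a form that divides a power of $Q$.
\end{itemize}
We will see in Proposition~\ref{prop.reduction} that $(*_N)$ holds whenever
$X[n]$ is a Mori dream space for some $n\geq N$. It therefore suffices to prove
the next result.

\begin{theorem}\label{thm.forms}
Property $(*_8)$ fails.
\end{theorem}

Over $\CC$, Theorem~\ref{thm.forms} says that the semigroup of effective
divisor classes of $\Mbar_{0,9}$ is not finitely generated
(Remark~\ref{rem.kapranov}), which is known by \cite{Mul}. Our contribution is
its elementary proof, together with the reduction for arbitrary $X$. Combining
this reduction with Braun's theorem lowers the bound over $\CC$ to $n\geq 6$,
which is optimal for $\PP^1$ (Corollary~\ref{cor.six}). That corollary is
the only result here that depends on \cite{Bra}.

\subsection{Strategy}
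Place eight points on the affine line at
\[
a_1x,\quad a_2x,\quad a_3x,\qquad b_1y,\quad b_2y,\quad b_3y,\qquad z,\qquad 0,
\]
where the ratios $[a_1:a_2:a_3]$ and $[b_1:b_2:b_3]$ are generic. In the plane
with coordinates $[x:y:z]$, the triple collisions $a_ix=b_jy=z$ form a
$3\times 3$ grid, which is the base locus of a pencil of cubics. In
Section~\ref{sec.grid} we use the pencil to show that finitely many curves
cannot supply a member of every nonempty linear system with assigned
multiplicities at the grid. Clearing denominators turns this into
Theorem~\ref{thm.forms}. Finally, generators of the Cox ring of $X[n]$ would
produce a form $Q$ as in $(*_8)$, by Taylor expansion at a point
$(p,\dots,p)\in X^n$.

\subsection{Notation}
The field $k$ is algebraically closed, of any characteristic, and varieties are
irreducible. A \emph{form} is a homogeneous polynomial. For a divisor $D$ on a
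smooth variety $Y$, we regard $H^0(Y,D)$ as a subspace of $k(Y)$. Its nonzero
elements are the functions $M$ with $\dv_Y M+D\geq 0$.

\subsection{Acknowledgements}
Several ideas are borrowed. The use of nine points in the plane to defeat
finite generation goes back to M.~Nagata \cite{Nag}. It was developed by
S.~Mukai \cite{Muk} and, for base points of cubic pencils, by B.~Totaro
\cite{Tot}. Section~\ref{sec.grid} is a hands-on case of the classical fact
that a rational elliptic surface with infinitely many sections is not a Mori
dream space. Treating the $a_i$ and $b_j$ as scalars amounts to passing to a
generic fiber, a device applied to Cox rings by A.~Laface and L.~Ugaglia
\cite{LU}. The ideals $\fa_I$ come from M.~Kapranov's model of $\Mbar_{0,N+1}$
\cite{Kap}. A bound independent of the dimension, namely nine points, was
obtained in \cite{GGGR} for the Chen--Gibney--Krashen spaces, which are the
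fibers of $X[n]\to X^n$ over the points $(p,\dots,p)$.

\section{Background}

\subsection{Fulton--MacPherson spaces}\label{sec.FM}
Let $X$ be a smooth projective variety of dimension $d\geq 1$. For
$I\subseteq\{1,\dots,n\}$ let $\Delta_I\subseteq X^n$ be the locus where the
points labeled by $I$ coincide. By definition, $X[n]$ is the closure of the set
of $n$-tuples of distinct points in $\prod_{|I|\geq 2}\Bl_{\Delta_I}X^n$. It is
a smooth projective variety with a birational morphism $\pi\colon X[n]\to X^n$,
see \cite{FM}.

From now on $I$ denotes a subset with $|I|\geq 3$. Let $D_I\subset X[n]$ be the
strict transform of the exceptional divisor of $\Bl_{\Delta_I}X^n$ under the
birational morphism $X[n]\to\Bl_{\Delta_I}X^n$, and let $v_I$ be the order of
vanishing along $D_I$. The image $\pi(D_I)=\Delta_I$ has codimension at least
two, so $\pi_*D_I=0$.

Fix a point $p\in X$. Let $A$ be the local ring of $X^n$ at $o=(p,\dots,p)$ and
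let $J_I\subset A$ be the ideal of $\Delta_I$. Choose local coordinates on $X$
centered at $p$, and let $t_{s,1},\dots,t_{s,d}$ be their pullbacks from the
$s$-th factor. The completion of $A$ is the power series ring in the $t_{s,l}$,
and $J_I$ is generated by the differences $t_{s,l}-t_{s',l}$ with $s,s'\in I$
and $1\leq l\leq d$. For $F\in A$ and $m\geq 0$ we have
\begin{equation}\label{eq.order}
v_I(F)\geq m\quad\Longleftrightarrow\quad F\in J_I^m .
\end{equation}
Indeed, $v_I$ is the $J_I$-adic order in the localization of $A$ at $J_I$.
Localizing does not change this order, because each $J_I^m/J_I^{m+1}$ is a free
module over the domain $A/J_I$.

\subsection{Preliminaries on Mori dream spaces}
The Cox ring of a smooth projective variety $Y$ with finitely generated class
group is $\bigoplus_{[D]\in\Cl(Y)}H^0(Y,D)$. We need just one consequence of
its finite generation.

\begin{lemma}\label{lem.MDS}
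Let $Y$ be a smooth Mori dream space. There is a closed subset $B\subsetneq Y$
such that, for every divisor $D$, the space $H^0(Y,D)$ is spanned by functions
$M$ for which the effective divisor $\dv_Y M+D$ is supported in $B$.
\end{lemma}

\begin{proof}
Choose finitely many nonzero homogeneous generators of the Cox ring and let $B$
be the union of their zero divisors. Each graded piece is spanned by monomials
in the generators, and the zero divisor of a monomial is supported in $B$.
\end{proof}

\section{Proof of the main theorems}

Section~\ref{sec.grid} concerns plane curves only. We deduce
Theorem~\ref{thm.forms} from it in Section~\ref{sec.forms}, and we return to
$X[n]$ in Section~\ref{sec.main}.

\subsection{Plane curves through a grid of nine points}\label{sec.grid}
Let $K=k(a_2,a_3,b_2,b_3)$ be the field of rational functions in four
variables, put $a_1=b_1=1$, and let $S=K[x,y,z]$. The six \emph{grid lines}
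$a_ix=z$ and $b_jy=z$ in $\PP^2_K$ are the components of the two cubics
\[
f=\prod_{i=1}^3(a_ix-z),\qquad g=\prod_{j=1}^3(b_jy-z).
\]
These cubics meet transversally in the nine \emph{grid points}
$p_{ij}=[a_i^{-1}:b_j^{-1}:1]$. Hence every member of the pencil spanned by $f$
and $g$ has multiplicity exactly one at each $p_{ij}$.

Each grid line contains exactly three grid points, and any other line contains
at most two. Indeed, three grid points on another line would be the points
$p_{i\sigma(i)}$ for a permutation $\sigma$. The determinant with rows
$(a_i^{-1},b_{\sigma(i)}^{-1},1)$ would then vanish. This is impossible,
because the $b_j$ are distinct and the $a_i^{-1}$ are linearly independent over
$k(b_2,b_3)$.

For a nonzero form $G\in\overline K[x,y,z]$, let $\mu_{ij}(G)$ be its
multiplicity at $p_{ij}$ and set
\[
\delta(G)=3\deg G-\sum_{i,j}\mu_{ij}(G),\qquad
\lambda(G)=\mu_{11}(G)-\mu_{12}(G)-\mu_{21}(G)+\mu_{22}(G).
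\]
Both $\delta$ and $\lambda$ take products to sums.

\begin{lemma}\label{lem.bezout}
If $G\in\overline K[x,y,z]$ is an irreducible form, then either
$\delta(G)\geq 1$ or $\delta(G)=\lambda(G)=0$.
\end{lemma}

\begin{proof}
Assume that $\delta(G)\leq 0$. Choose a point of the curve $G=0$ that is not a
grid point, and a member $h$ of the pencil that vanishes there. If $G$ did not
divide $h$, B\'ezout's theorem would give $3\deg G\geq 1+\sum\mu_{ij}(G)$,
contrary to the assumption. So $G$ divides $h$.

If $\deg G=3$, then all the $\mu_{ij}(G)$ equal $1$. If $\deg G=1$, then $G$
vanishes at three grid points, so it defines a grid line. In both cases
$\delta(G)=\lambda(G)=0$.

The case $\deg G=2$ does not occur. An irreducible conic meets each grid line
in at most two points, so the line $h/G=0$ would contain a grid point from each
of the six grid lines. It would then contain at least three grid points without
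being a grid line.
\end{proof}

Given an integer $e\geq 0$ and a $3\times 3$ matrix $m=(m_{ij})$ of nonnegative
integers, let $L(e,m)$ be the $K$-vector space of forms of degree $e$ in $S$
with multiplicity at least $m_{ij}$ at each $p_{ij}$.

\begin{proposition}\label{prop.grid}
For every nonzero form $Q\in S$ there are $e$ and $m$ such that
$L(e,m)\neq 0$ and no element of $L(e,m)$ divides a power of $Q$.
\end{proposition}

\begin{proof}
Let $c\geq 0$ be an upper bound for the values of $\lambda$ on the irreducible
factors of $Q$ over $\overline K$. By Lemma~\ref{lem.bezout} and additivity,
every form $G$ that divides a power of $Q$ satisfies
\begin{equation}\label{eq.bound}
\delta(G)\geq 0\qquad\text{and}\qquad\lambda(G)\leq c\,\delta(G).
\end{equation}
Choose an integer $r$ with $2r-3>3c$, and take
\[
e=3r^2+1,\qquad
m=\begin{pmatrix} r^2+r& r^2-r& r^2\\ r^2&r^2&r^2\\ r^2&r^2&r^2\end{pmatrix}.
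\]
A point of multiplicity $m_{ij}$ imposes at most $\binom{m_{ij}+1}{2}$ linear
conditions, so
\[
\dim L(e,m)\geq\binom{e+2}{2}-\sum_{i,j}\binom{m_{ij}+1}{2}
=\frac{9r^4+15r^2+6}{2}-\frac{9r^4+11r^2}{2}>0 .
\]
Suppose that $G\in L(e,m)$ divides a power of $Q$. Let $\epsilon$ be the sum of
the nine nonnegative integers $\mu_{ij}(G)-m_{ij}$. Then
$\delta(G)=3-\epsilon$ and $\lambda(G)\geq 2r-\epsilon$. The first inequality
in \eqref{eq.bound} gives $\epsilon\leq 3$, and the second then gives
$2r-3\leq\lambda(G)\leq 3c$. This contradicts the choice of $r$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.forms}}\label{sec.forms}
Rename the variables $u_1,\dots,u_7$ of $R=R_8$ as
$x_1,x_2,x_3,y_1,y_2,y_3,z$. Then, for $1\leq i,j\leq 3$,
\[
\fa_{\{1,2,3,8\}}=(x_1,x_2,x_3),\qquad
\fa_{\{4,5,6,8\}}=(y_1,y_2,y_3),\qquad
\fa_{\{i,3+j,7\}}=(x_i-z,\,y_j-z).
\]
We view $R$ as a graded subring of $S$ by setting $x_i=a_ix$ and $y_j=b_jy$.
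The grading of $S$ by degree in $x$ restricts to the grading of $R$ by total
degree in $x_1,x_2,x_3$, and likewise for $y$. Therefore
\begin{equation}\label{eq.contract}
R\cap x^\alpha S=(x_1,x_2,x_3)^\alpha,\qquad
R\cap y^\beta S=(y_1,y_2,y_3)^\beta\qquad(\alpha,\beta\geq 0).
\end{equation}

Suppose that $Q\in R$ is as in $(*_8)$. Take $e$ and $m$ from
Proposition~\ref{prop.grid}, and let $G\in L(e,m)$ be nonzero. The point
$p_{ij}$ is cut out by the linear forms $x_i-z$ and $y_j-z$, so for each $i,j$
we can write
\[
G=\sum_{l=0}^{m_{ij}}G_{ijl}\,(x_i-z)^l(y_j-z)^{m_{ij}-l},
\qquad G_{ijl}\in S .
\]
Every element of $K$ is a quotient of polynomials that are bihomogeneous in
$(x_1,x_2,x_3)$ and $(y_1,y_2,y_3)$. So there is a nonzero bihomogeneous
polynomial $H$ in these six variables, of bidegree $(\alpha,\beta)$ say, such
that all the $HG_{ijl}$ lie in $R$. In $S$, this polynomial is
$x^\alpha y^\beta$ times an element of $K^*$. Thus $HG\in R$ is a nonzero form
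of degree $e+\alpha+\beta$. By \eqref{eq.contract} and the choice of $H$, it
lies in the ideal
\[
(x_1,x_2,x_3)^\alpha\;\cap\;(y_1,y_2,y_3)^\beta\;\cap\;
\bigcap_{i,j}\,(x_i-z,\,y_j-z)^{m_{ij}}\;\subseteq\;R .
\]

By $(*_8)$, this ideal contains a form $F'$ of degree $e+\alpha+\beta$ that
divides a power of $Q$. By \eqref{eq.contract} we have
$F'=x^\alpha y^\beta G'$ for a form $G'\in S$ of degree $e$. Since $xy$ does
not vanish at any grid point, $\mu_{ij}(G')=\mu_{ij}(F')\geq m_{ij}$. So $G'$
is an element of $L(e,m)$ that divides a power of $Q$, contrary to the choice
of $e$ and $m$. \qed

\subsection{Proof of Theorem~\ref{thm.FM}}\label{sec.main}
We use the notation of Section~\ref{sec.FM}. The first step moves finite
generation from $X[n]$ to the local ring $A$, and the second moves it from $A$
to $R_N$.

\begin{lemma}\label{lem.local}
Suppose that $X[n]$ is a Mori dream space. Then there is a finite set
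$\Sigma\subset A$ such that every nonzero $F\in A$ is a finite sum of elements
$M\in A$ with the following properties:
\begin{enumerate}
\item $M$ is a unit times a product of powers of elements of $\Sigma$;
\item $M$ lies in every ideal $J_I^m$ that contains $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B\subsetneq X[n]$ be as in Lemma~\ref{lem.MDS}. Let $\Sigma$ consist of
one local equation at $o$ for each of the finitely many prime divisors of $X^n$
that pass through $o$ and lie in $\pi(B)$.

Let $P$ be the divisor of poles of $F$ on $X^n$. It misses $o$, so it contains
no $\Delta_I$, and no $D_I$ occurs in $\pi^*P$. The effective divisor
$\dv_{X[n]}F+\pi^*P$ thus has coefficient $v_I(F)$ along $D_I$, and so
\[
F\in H^0(X[n],D),\qquad\text{where}\quad D=\pi^*P-\sum_I v_I(F)\,D_I .
\]
By Lemma~\ref{lem.MDS}, $F$ is a sum of functions $M$ such that
$\dv_{X[n]}M+D$ is effective and supported in $B$. The pushforward of this
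divisor is $\dv_{X^n}M+P$, which is therefore effective and supported in
$\pi(B)$. Since $P$ misses $o$ and $A$ is factorial, $M$ lies in $A$ and
satisfies (1). The coefficient of $D_I$ in $\dv_{X[n]}M+D$ is
$v_I(M)-v_I(F)$. It is nonnegative, so (2) follows from \eqref{eq.order}.
\end{proof}

\begin{proposition}\label{prop.reduction}
Let $X$ be a smooth projective variety of positive dimension. If $X[n]$ is a
Mori dream space and $3\leq N\leq n$, then $(*_N)$ holds.
\end{proposition}

\begin{proof}
View $R_N$ as a subring of $A$ by setting $u_s=t_{s,1}-t_{N,1}$. Define a ring
homomorphism
\[
\rho\colon A\longrightarrow\widehat R=k[[u_1,\dots,u_{N-1}]]
\]
by expanding in the $t_{s,l}$, substituting $u_s$ for $t_{s,1}$ when $s<N$, and
substituting $0$ for all the other coordinates. Then $\rho$ is the identity on
$R_N$. For $I\subseteq\{1,\dots,N\}$, comparing generators shows that
\begin{equation}\label{eq.ideals}
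\fa_I\subseteq J_I\qquad\text{and}\qquad\rho(J_I)\subseteq\fa_I\widehat R .
\end{equation}
When $\rho(M)\neq 0$, let $\ini(M)\in R_N$ be the nonzero homogeneous part of
$\rho(M)$ of lowest degree. This operation is multiplicative and takes units to
nonzero constants. Take $\Sigma$ from Lemma~\ref{lem.local}, and let $Q$ be the
product of the forms $\ini(q)$ over all $q\in\Sigma$ with $\rho(q)\neq 0$.

Let $F\in R_N$ be a nonzero form of degree $e$, and write $F=\sum M$ as in
Lemma~\ref{lem.local}. If $F\in\fa_I^m$, then \eqref{eq.ideals} and property
(2) give $\rho(M)\in\fa_I^m\widehat R$ for every summand $M$. As $\fa_I^m$ is
a homogeneous ideal, it then contains all homogeneous parts of $\rho(M)$.

Apply this first to $I=\{1,\dots,N\}$ and $m=e$. Here
$\fa_I=(u_1,\dots,u_{N-1})$, so no $\rho(M)$ has a term of degree less than
$e$. Since $\sum\rho(M)=F$, some $\rho(M)$ has a term of degree $e$. For this
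$M$, the form $F'=\ini(M)$ has degree $e$, and it dominates $F$ by the previous
paragraph. Finally, $\rho$ kills no factor of $M$, so property (1) shows that
$F'$ divides a power of $Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.FM}]
If $X[n]$ were a Mori dream space for some $n\geq 8$, then $(*_8)$ would hold
by Proposition~\ref{prop.reduction}. This contradicts Theorem~\ref{thm.forms}.
\end{proof}

We close with the link to $\Mbar_{0,N+1}$, which was not needed above.

\begin{remark}\label{rem.kapranov}
Let $k=\CC$ and $N\geq 4$. By \cite[Theorem~4.3.3]{Kap}, $\Mbar_{0,N+1}$ is the
iterated blowup of $\PP^{N-2}=\Proj R_N$ along the linear subspaces $V(\fa_I)$
with $3\leq|I|\leq N-1$, in order of increasing dimension. Its class group is
freely generated by the hyperplane class $\mathcal H$ and the exceptional
divisors $E_I$. The strict transform $\widetilde F$ of the divisor of a nonzero
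form $F$ has class $(\deg F)\mathcal H-\sum m_IE_I$, where $m_I$ is the largest
integer with $F\in\fa_I^{m_I}$. So $F'$ dominates $F$ exactly when
$\widetilde F$ is linearly equivalent to $\widetilde{F'}$ plus a nonnegative
combination of the $E_I$.

It follows that $Q$ satisfies $(*_N)$ exactly when the $E_I$ and the strict
transforms of the components of $Q=0$ generate the semigroup of effective
divisor classes. Hence $(*_N)$ holds if and only if this semigroup is finitely
generated.
\end{remark}

\begin{corollary}\label{cor.six}
Let $X$ be a smooth complex projective variety of positive dimension. Then
$X[n]$ is not a Mori dream space for $n\geq 6$. Moreover, $\PP^1[n]$ is a Mori
dream space if and only if $n\leq 5$.
\end{corollary}

\begin{proof}
By \cite[Theorem~1]{Bra}, the pseudoeffective cone of $\Mbar_{0,7}$ is not
polyhedral. So $(*_6)$ fails by Remark~\ref{rem.kapranov}, and the first claim
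follows from Proposition~\ref{prop.reduction}. By \cite[Corollary~1]{Fon},
$\PP^1[n]$ is a Mori dream space for $n\leq 5$.
\end{proof}

\begin{thebibliography}{GGGR23}

\bibitem[B\"ak11]{Bak}
H.~B\"aker, \emph{Good quotients of Mori dream spaces},
Proc. Amer. Math. Soc. \textbf{139} (2011).

\bibitem[Bra26]{Bra}
L.~Braun, \emph{The moduli space of stable rational curves with seven marked
points is not a Mori Dream Space}, preprint, arXiv:2611.41144.

\bibitem[CT15]{CT}
A.-M.~Castravet and J.~Tevelev,
\emph{$\overline M_{0,n}$ is not a Mori dream space},
Duke Math. J. \textbf{164} (2015).

\bibitem[FM94]{FM}
W.~Fulton and R.~MacPherson,
\emph{A compactification of configuration spaces},
Ann. of Math. (2) \textbf{139} (1994).

\bibitem[Fon20]{Fon}
C.~Fontanari,
\emph{When is $\overline M_{0,n}(\mathbb P^1,1)$ a Mori dream space?},
arXiv:2001.05554.

\bibitem[GGGR23]{GGGR}
P.~Gallardo, J.~Gonz\'alez-Anaya, J.~L.~Gonz\'alez and E.~Routis,
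\emph{Higher-dimensional Losev--Manin spaces and their geometry},
arXiv preprint, 2023.

\bibitem[GGR21]{GGR}
P.~Gallardo, J.~L.~Gonz\'alez and E.~Routis,
\emph{The Fulton--MacPherson compactification is not a Mori dream space},
arXiv preprint, April 2021.

\bibitem[GK16]{GK}
J.~L.~Gonz\'alez and K.~Karu, \emph{Some non-finitely generated Cox rings},
Compos. Math. \textbf{152} (2016).

\bibitem[HK00]{HK}
Y.~Hu and S.~Keel, \emph{Mori dream spaces and GIT},
Michigan Math. J. \textbf{48} (2000).

\bibitem[HKL18]{HKL}
J.~Hausen, S.~Keicher and A.~Laface,
\emph{On blowing up the weighted projective plane},
Math. Z. \textbf{290} (2018).

\bibitem[Kap93]{Kap}
M.~M.~Kapranov, \emph{Chow quotients of Grassmannians I},
I.~M.~Gelfand Seminar, Adv. Soviet Math. \textbf{16}, Part 2,
Amer. Math. Soc., 1993.

\bibitem[LU17]{LU}
A.~Laface and L.~Ugaglia, \emph{Cox ring of the generic fiber},
arXiv:1708.02797.

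\bibitem[Muk01]{Muk}
S.~Mukai, \emph{Counterexample to Hilbert's fourteenth problem for the
3-dimensional additive group}, RIMS preprint 1343, 2001.

\bibitem[Mul25]{Mul}
S.~Mullane, \emph{Isoresidual fibrations and the birational geometry of moduli
of pointed stable curves}, preprint, arXiv:2510.25044.

\bibitem[Nag60]{Nag}
M.~Nagata, \emph{On rational surfaces II},
Mem. Coll. Sci. Univ. Kyoto Ser. A Math. \textbf{33} (1960).

\bibitem[Oka16]{Oka}
S.~Okawa, \emph{On images of Mori dream spaces},
Math. Ann. \textbf{364} (2016).

\bibitem[Tot08]{Tot}
B.~Totaro, \emph{Hilbert's 14th problem over finite fields and a conjecture on
the cone of curves}, Compos. Math. \textbf{144} (2008).

\end{thebibliography}

\end{document}
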